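\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bDelta}{\boldsymbol{\Delta}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cI}{\mathcal{I}}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheoremstyle{numfirst}{\topsep}{\topsep}{\upshape}{}{\bfseries}{.}{ }%
  {\thmnumber{#2 }\thmname{#1}}
\theoremstyle{numfirst}
\newtheorem{df}[thrm]{Definition}
\newtheorem{remark}[thrm]{Remark}

\begin{document}

\title{Parity coding makes every universally measurable set $\bDelta^1_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Larson and Shelah that $\bL[a]$ has a proper forcing extension whose universally measurable sets and universally categorical sets are all $\bDelta^1_2$. The forcing is defined in one step, and the proof uses no iteration or preservation theorems.
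\end{abstract}

Let $X$ be a Polish space. A set $A\subseteq X$ is \emph{universally measurable} if it is $\mu$-measurable for every Borel probability measure $\mu$ on $X$. Following Larson and Shelah \cite{LS}, we call $A$ \emph{universally categorical} if its preimage under each Borel map from $\omega^\omega$ to $X$ has the Baire property. The $\bSigma^1_2$ sets are the continuous images of coanalytic sets, and the $\bDelta^1_2$ sets are the $\bSigma^1_2$ sets with $\bSigma^1_2$ complement. Our purpose is to give a simpler proof of the main theorem of \cite{LS}, which follows. (Theorem \ref{main} specifies the forcing that we use.)

\begin{thrm}[Larson--Shelah]\label{intro}
Assume that $\bV=\bL[a]$, where $a\subseteq\omega$. Then some proper partial order forces that, in every Polish space, all universally measurable sets and all universally categorical sets are $\bDelta^1_2$.
\end{thrm}

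The proof in \cite{LS} uses a countable support iteration of ladder system forcings, in which each subset of $\omega_1$ is coded into a real by $\omega$ successive steps. The iteration is analyzed by building trees of conditions and then carrying out a transfinite induction along their projections. That argument relies on the theory of proper iterations \cite{Sh} and on preservation theorems of Kellner and Shelah \cite{KS} for nonnull and nonmeager sets.

We use a different forcing, in which a real codes $\omega_1$ many bits directly, as the parities of its intersections with almost disjoint sets. A parity can be corrected by changing one coordinate, and that coordinate can be chosen as far out as we like. The coding therefore disturbs only a very thin set of coordinates, and a nonnull or nonmeager Borel set has room for all such disturbances at once. This removes the transfinite induction and the preservation theorems, and a single fusion sequence takes the place of the trees.

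From \cite{LS} we keep the reduction in Section \ref{outline}, the idea of decoding with a nonmeasurable function from $\bL[a]$, and the aim of forcing the generic object into a given nonnull or nonmeager set. The reflection argument in Section \ref{mc} adapts the one given for random forcing by Larson, Neeman and Shelah \cite{LNS}, who also derive a similar decomposition of universally measurable sets from the cube axiom of Ciesielski and Pawlikowski \cite{CP}. The coding is a variant of almost disjoint coding \cite{JS}, carried out with a forcing in the style of Grigorieff \cite{Gr}. Our conditions are compact sets, as in Kanovei's presentation \cite{Ka} of iterated Sacks forcing, and the fusion combines the usual arguments for that forcing \cite{BL} and for Grigorieff's (see Section VI.4 of \cite{Sh}).

\section{Outline of the proof}\label{outline}

Throughout, $\cI$ is either the null ideal (for the coin-tossing measure) or the meager ideal, on spaces $2^S$ with $S$ countable. Sets outside $\cI$ are \emph{positive}. The forcing will not depend on the choice of $\cI$.

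\begin{df}
A set is \emph{homogeneous} for $A\subseteq 2^\omega$ if it is a subset of $A$ or of $2^\omega\setminus A$. We call $A$ \emph{$\cI$-regular} if every continuous $g\colon 2^\omega\to 2^\omega$ maps some positive $G_\delta$ set onto a set homogeneous for $A$.
\end{df}

\begin{prop}\label{reduce}
Suppose that
\begin{enumerate}
\item[(a)] every subset of $2^\omega$ of size at most $\aleph_1$ is $\bSigma^1_2$, and
\item[(b)] for both choices of $\cI$, every $\cI$-regular set is a union of at most $\aleph_1$ analytic sets.
\end{enumerate}
Then all universally measurable and all universally categorical subsets of Polish spaces are $\bDelta^1_2$.
\end{prop}

\begin{proof}
Every subset of a countable Polish space is Borel, and every other Polish space is Borel isomorphic to $2^\omega$ (Theorem 15.6 of \cite{Ke}). So it is enough to consider $A\subseteq 2^\omega$. Let $g\colon 2^\omega\to2^\omega$ be continuous. If $A$ is universally measurable then $g^{-1}[A]$ is measurable. If $A$ is universally categorical then $g^{-1}[A]$ has the Baire property, since $2^\omega$ contains a cocountable copy of $\omega^\omega$. For the corresponding $\cI$, either $g^{-1}[A]$ or its complement contains a positive $G_\delta$ set. Thus $A$ is $\cI$-regular.

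Let $C\subseteq 2^\omega\times 2^\omega$ be a universal analytic set. By (b), there is a $Z\subseteq 2^\omega$ of size at most $\aleph_1$ such that $A=\{y:\exists z\in Z\ (z,y)\in C\}$. By (a), $A$ is $\bSigma^1_2$. The same reasoning applies to its complement.
\end{proof}

\begin{remark}
It remains to define a partial order $\bbP$ in $\bL[a]$ (Definition \ref{podef}) and to show that
\begin{itemize}
\item $\bbP$ is proper (Lemma \ref{proper});
\item $\bbP$ forces (a) (Lemma \ref{coding});
\item $\bbP$ forces (b) (Lemma \ref{represent}).
\end{itemize}
\end{remark}

Besides the basics of forcing and of descriptive set theory, we use the following textbook facts (see \cite{Je,Ke}).
\begin{itemize}
\item $\bL[a]$ satisfies GCH. Its canonical wellordering orders $\bL_{\omega_1}[a]$ in type $\omega_1$, and the map sending a set to the set of its predecessors is $\Sigma_1$ over $\bL_{\omega_1}[a]$ in the parameter $a$.
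\item A subset of $2^\omega$ which is $\Sigma_1$ over $H(\aleph_1)$ in real parameters is $\bSigma^1_2$ (Lemma 25.25 of \cite{Je}, relativized).
\item If $S$ and $T$ are countable, a Borel subset of $2^S\times 2^T$ with all vertical sections positive is positive (Fubini, Kuratowski--Ulam).
\item Inclusion between coded Borel sets is absolute to forcing extensions.
\end{itemize}
Borel sets and continuous functions are reinterpreted in extensions without change of notation. From now on $\bV=\bL[a]$.

\section{Coding by parity}\label{codesec}

We write $\subseteq^*$ and $=^*$ for inclusion and equality modulo finite sets. For $y\subseteq\omega$, let $y^*$ be the least set in the canonical wellordering with $y^*=^*y$, and let $F(y)=|y\bigtriangleup y^*|\bmod 2$. Adding a point to $y$, or removing one, changes $F(y)$.

A \emph{weight} on a countable set $S$ is a function $w$ from $S$ to the nonnegative rationals such that $\{i:w(i)>\varepsilon\}$ is finite for each $\varepsilon>0$. For any set $W$, let $w(W)=\sum_{i\in W\cap S}w(i)$. Note that every infinite set has infinite subsets of arbitrarily small weight.

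Define infinite sets $b_\alpha\subseteq\omega$ $(\alpha<\omega_1)$ as follows, always making the least choice in the canonical wellordering.
\begin{itemize}
\item $b_0=\omega$.
\item $b_{\alpha+1}\subseteq b_\alpha$, the set $d_\alpha=b_\alpha\setminus b_{\alpha+1}$ is infinite, and $w(b_{\alpha+1})<\infty$ for the $\alpha$th weight $w$ on $\omega$.
\item For limit $\gamma$, $b_\gamma\subseteq^*b_\alpha$ for all $\alpha<\gamma$.
\end{itemize}
The sets $d_\alpha$ are pairwise almost disjoint. Both $F$ and $\alpha\mapsto d_\alpha$ are $\Sigma_1$ over $\bL_{\omega_1}[a]$ in the parameter $a$.

\begin{remark}\label{rapid}
Each weight on $\omega$ is finite on $b_\alpha$ for all large enough $\alpha$. (This is a standard way of saying that the $b_\alpha$ generate a rapid filter.) In particular, given integers $n_0<n_1<\cdots$, some $b_\alpha$ misses infinitely many of the intervals $[n_j,n_{j+1})$: give the points of the $j$th interval weight $1/(j+1)$.
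\end{remark}

Our forcing adds an element of $2^I$, where $I=\omega_2\times\omega$. We call $\{\beta\}\times\omega$ \emph{row} $\beta$, and put $I_\beta=\beta\times\omega$. The \emph{blocks} are the sets $B_{\beta,\alpha}=\{\beta\}\times d_\alpha$. For $x\in 2^I$, we write $F(x\res B_{\beta,\alpha})$ for $F(\{n\in d_\alpha:x(\beta,n)=1\})$.

A \emph{term} is a continuous function from $2^I$ to $2$. Its \emph{variables} are the finitely many coordinates on which it depends. There are $\aleph_2$ many $\omega_1$-sequences of terms, and each has all of its variables in some $I_\beta$ with $\beta<\omega_2$. We can therefore fix terms $t_{\beta,\alpha}$ $(\beta<\omega_2,\ \alpha<\omega_1)$ such that
\begin{itemize}
\item the variables of $t_{\beta,\alpha}$ are in $I_\beta$;
\item every $\omega_1$-sequence of terms is $\langle t_{\beta,\alpha}:\alpha<\omega_1\rangle$ for some $\beta$.
\end{itemize}
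The parity of the generic function on $B_{\beta,\alpha}$ will record the value of $t_{\beta,\alpha}$.

\begin{df}
A \emph{frame} is a cocountable set $J\subseteq I$ such that for each $\beta<\omega_2$ there is a $\delta<\omega_1$ with $\{n:(\beta,n)\in J\}=^*b_\delta$. A frame \emph{settles} a block if their intersection is finite.
\end{df}

With $\beta$ and $\delta$ as in the definition, $J$ settles $B_{\beta,\alpha}$ when $\alpha<\delta$, and $B_{\beta,\alpha}\subseteq^*J$ when $\alpha\geq\delta$. So a frame settles only countably many blocks. Frames are closed under finite changes and finite intersections.

\begin{df}\label{podef}
A \emph{graph over} a frame $J$ is the set of solutions $x\in2^I$ of a system of equations
\[x(i)=s_i(x)\qquad(i\in I\setminus J),\]
where, for $i$ in row $\beta$, $s_i$ is a term with variables in $J\cap I_{\beta+1}$.

A condition in $\bbP$ consists of a frame $J_p$ and a graph $p$ over $J_p$ such that, for each block $B_{\beta,\alpha}$ settled by $J_p$,
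\begin{equation}\tag{$*$}
\{x\res B_{\beta,\alpha}:x\in p\}\text{ is finite, and }F(x\res B_{\beta,\alpha})=t_{\beta,\alpha}(x)\text{ for all }x\in p.
\end{equation}
We denote the condition by $p$, and let $q\leq p$ if $q\subseteq p$ and $J_q\subseteq J_p$.
\end{df}

The coordinates in $J_p$ are free: $p$ is compact, and $x\mapsto x\res J_p$ is a homeomorphism of $p$ onto $2^{J_p}$. In particular a condition determines its terms $s_i$. For any given block, $(*)$ passes from a set to its subsets.

If $u\subseteq J_p$ is finite and $\sigma\in2^u$, then $p[\sigma]=\{x\in p:\sigma\subseteq x\}$, with frame $J_p\setminus u$, is a condition below $p$. Any given term is constant on each $p[\sigma]$ once $u$ is large enough. If $r\leq p$ and all members of $r$ extend $\sigma$, then $r\leq p[\sigma]$, as a free coordinate cannot be constant.

The next lemma is the only place where we solve parity equations. The parameters $W$ and $c$ are not needed until Section \ref{possec}; before then we take $W=I$.

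\begin{lem}\label{extend}
Suppose that $p\in\bbP$, that $J\subseteq J_p$ is a frame, that $W\subseteq I$ has infinite intersection with each block settled by $J$, and that $c\in2^I$. Then there is a $q\leq p$ with frame $J$ whose members all agree with $c$ on $J_p\setminus(J\cup W)$.
\end{lem}

\begin{proof}
List the blocks settled by $J$ but not by $J_p$, without repetition, as $B_0,B_1,\ldots$ (the list may be finite). Let $\beta_k$ be the row of $B_k$ and let $t_k$ be the term attached to $B_k$. Both $B_k\setminus J_p$ and $B_k\cap J$ are finite. Fix a finite $v_k\subseteq J_p\cap I_{\beta_k+1}$ such that, for $x\in p$, the restriction $x\res v_k$ determines $t_k(x)$ and $x\res(B_k\setminus J_p)$. As the blocks are almost disjoint, we can choose
\[i_k\in (W\cap B_k\cap J_p)\setminus\Bigl(J\cup\bigcup_{l\leq k}v_l\cup\bigcup_{l<k}B_l\Bigr).\]
Let $p'$ be the set of $x\in p$ which agree with $c$ on $J_p\setminus(J\cup\{i_0,i_1,\ldots\})$, and let
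\[q=\{x\in p':F(x\res B_k)=t_k(x)\text{ for all }k\}.\]

For $x\in p'$, both $x\res B_k$ and $t_k(x)$ are determined by the values of $x$ on
\[(B_k\cup v_k)\cap(J\cup\{i_0,\ldots,i_k\}),\]
a finite subset of $I_{\beta_k+1}$. In particular $x\res B_k$ takes finitely many values. Changing $x(i_k)$, while keeping the other coordinates in $J_p$ fixed, changes $x\res B_k$ in exactly one place and leaves $t_k(x)$ alone. So on $p'$ the equation $F(x\res B_k)=t_k(x)$ is equivalent to one which expresses $x(i_k)$ as a term with variables in $(J\cup\{i_l:l<k\})\cap I_{\beta_k+1}$. Substituting these equations successively into one another, and then, along with the values taken from $c$, into the equations of $p$, we see that $q$ is a graph over $J$. It satisfies $(*)$ for each $B_k$, and inherits $(*)$ from $p$ for the other blocks settled by $J$.
\end{proof}

\begin{remark}\label{generic}
Let $G\subseteq\bbP$ be generic. For each finite $u\subseteq I$, the conditions on which $x\res u$ is constant are dense. So $G$ determines a function $x_G\colon I\to2$, with name $\dot x$, such that for all $p\in G$ each finite restriction of $x_G$ extends to a member of $p$. By Lemma \ref{extend}, each block $B_{\beta,\alpha}$ is settled by the frame of some $p\in G$. By the first half of $(*)$, some $x\in p$ agrees with $x_G$ on all of $B_{\beta,\alpha}$ and on the variables of $t_{\beta,\alpha}$. Hence
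\[x_G\res B_{\beta,\alpha}\in\bV\quad\text{and}\quad F(x_G\res B_{\beta,\alpha})=t_{\beta,\alpha}(x_G).\]
\end{remark}

For $p\in\bbP$ and $\beta<\omega_2$, let $p\res\beta$ be the graph over $J_p\cup(I\setminus I_\beta)$ obtained by keeping only the equations for coordinates in $I_\beta$. It consists of those $x$ for which $x\res I_\beta$ extends to a member of $p$. It is a condition, since for a block contained in $I_\beta$ the requirement $(*)$ mentions only coordinates in $I_\beta$. Clearly $q\leq p$ implies $q\res\beta\leq p\res\beta$.

\begin{lem}\label{amalgam}
If $r\leq p\res\beta$ and $r=r\res\beta$, then $r\cap p$, with frame $J_r\cap J_p$, is a condition below $r$ and $p$.
\end{lem}

\begin{proof}
The set $r\cap p$ is defined by the equations of $r$ together with the equations of $p$ for coordinates outside $I_\beta$. Substituting the former into the latter shows that it is a graph over $J_r\cap J_p$. Any block settled by this frame is settled by $J_r$ or by $J_p$, so $(*)$ is inherited.
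\end{proof}

Fix a large regular $\theta$. By a \emph{model} we mean an elementary submodel of $H(\theta)$ having as elements $\bbP$, $F$ and the sequences fixed above. By CH, each element of $H(\theta)$ belongs to a model $N$ of size $\aleph_1$ which is closed under $\omega$-sequences. For such an $N$, $\beta=N\cap\omega_2$ is an ordinal below $\omega_2$. Since a condition is given by countably many equations,
\begin{equation}\label{trace}
\bbP\cap N=\{p\in\bbP:p=p\res\beta\}.
\end{equation}

\begin{lem}\label{cc}
$\bbP$ is $\aleph_2$-c.c.
\end{lem}

\begin{proof}
Given a maximal antichain $\mathcal A$, take $N$ and $\beta$ as above with $\mathcal A\in N$. For any $p\in\bbP$ we have $p\res\beta\in N$, so some $r\in N$ is below both $p\res\beta$ and a member of $\mathcal A\cap N$. By (\ref{trace}) and Lemma \ref{amalgam}, $r$ is compatible with $p$. Thus $\mathcal A\cap N$ is predense, and $\mathcal A\subseteq N$.
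\end{proof}

\section{Fusion sequences}\label{fusionsec}

We first show how to meet a dense set while keeping finitely many coordinates free.

\begin{lem}\label{finite}
If $p\in\bbP$, $u\subseteq J_p$ is finite and $D\subseteq\bbP$ is dense and open, then there is a $q\leq p$ such that $u\subseteq J_q$ and $q[\sigma]\in D$ for all $\sigma\in2^u$.
\end{lem}

\begin{proof}
Since $D$ is open, we can treat the assignments $\sigma$ one after another. So it suffices to show that whenever $r\leq p[\sigma]$ there is a $q\leq p$ with $J_q=J_r\cup u$ and $q[\sigma]=r$. Freeing one coordinate at a time, we may assume that $u=\{i\}$. Let $\beta$ be the row of $i$, and let $\sigma'$ be the other member of $2^u$.

We have $r\res\beta\leq p\res\beta=p[\sigma']\res\beta$. By Lemmas \ref{amalgam} and \ref{extend}, there is an $r'\leq(r\res\beta)\cap p[\sigma']$ with frame $J_r$. Then $r$ and $r'$ have the same equations for coordinates in $I_\beta$. It follows that $q=r\cup r'$ is a graph over $J_r\cup\{i\}$: in $I_\beta$ use the common equations, and elsewhere use the equation of $r$ or that of $r'$ according to the value of $x(i)$. Since $r$ and $r'$ satisfy $(*)$ for the blocks settled by $J_r$, so does $q$.
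\end{proof}

\begin{lem}\label{fusion}
Let $M$ be a countable model and let $p\in\bbP\cap M$. There is a $q\leq p$ such that, for each dense open $D\subseteq\bbP$ in $M$, there is a finite $u\subseteq J_q$ for which every $q[\sigma]$ $(\sigma\in2^u)$ is below a member of $D\cap M$.
\end{lem}

\begin{proof}
Let $\delta=M\cap\omega_1$, let $D_k$ $(k<\omega)$ list the dense open sets in $M$, and write $M\cap\omega_2$ as an increasing union of finite sets $R_k$. We choose conditions $p=p_0\geq p_1\geq\cdots$ in $M$ and finite sets $u_k$ so that, with $K_k=J_{p_k}\cap(R_k\times b_\delta)$,
\[u_k\subseteq K_k\subseteq J_{p_{k+1}}\quad\text{and}\quad p_{k+1}[\sigma]\in D_k\text{ for all }\sigma\in2^{u_k}.\]

Given $p_k$, let $v_n=J_{p_k}\cap(R_k\times n)$ for $n<\omega$. By Lemma \ref{finite}, $M$ contains a sequence of conditions $r_n\leq p_k$ with $v_n\subseteq J_{r_n}$ and $r_n[\sigma]\in D_k$ for all $\sigma\in2^{v_n}$. Still in $M$, choose $\gamma<\omega_1$ with $R_k\times b_\gamma\subseteq^*J_{r_n}$ for all $n$, and then $n_0<n_1<\cdots$ with
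\[R_k\times(b_\gamma\setminus n_{j+1})\subseteq J_{r_{n_j}}\quad\text{for all }j.\]
By Remark \ref{rapid} and elementarity, some $b_\alpha$ with $\alpha<\delta$ misses infinitely many intervals $[n_j,n_{j+1})$. As $b_\delta\subseteq^*b_\alpha\cap b_\gamma$, there is a $j$ with $b_\delta\setminus n_j\subseteq b_\gamma\setminus n_{j+1}$. For $n=n_j$ we then have
\[K_k\subseteq v_n\cup\bigl(R_k\times(b_\delta\setminus n)\bigr)\subseteq J_{r_n}.\]
Let $u_k=K_k\cap v_n$ and $p_{k+1}=r_n[\rho]$, where $\rho$ is the zero function on $v_n\setminus u_k$. This condition is in $M$, since $\rho$ is a finite subset of $M$.

Now let
\[q=\bigcap_kp_k\quad\text{and}\quad J=(I\setminus M)\cup\bigcup_kK_k.\]
The sets $K_k$ increase, and each $I\setminus J_{p_k}$ is contained in $M$, so $J\subseteq J_{p_k}$ for all $k$. By compactness, every member of $2^J$ extends to a member of $q$. Also $K_k=^*R_k\times b_\delta$, because $p_k\in M$. So $J$ is a frame, and it settles exactly the blocks $B_{\beta,\alpha}$ with $\beta,\alpha\in M$.

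Let $i\in I\setminus J$. Then $i\in M$, so some $D_k$ is the set of conditions on which $x(i)$ is constant. On $p_{k+1}$, therefore, $x(i)$ is a function of $x\res u_k$. As $i\notin u_k$, this means that $i\notin J_{p_{k+1}}$ and that the term $s_i$ of $p_{k+1}$ has its variables in $u_k\subseteq J$. The equations obtained in this way, one for each $i\in I\setminus J$, define a graph over $J$ which contains $q$. It equals $q$, since $q$ projects onto $2^J$.

If $J$ settles a block $B$, then $B\in M$, so some $D_k$ is the set of conditions whose frames settle $B$. Then $J_{p_{k+1}}$ settles $B$, and $q$ inherits $(*)$ for $B$. Thus $q$, with frame $J$, is a condition below each $p_k$. Finally, $q[\sigma]\leq p_{k+1}[\sigma]\in D_k\cap M$ for all $\sigma\in2^{u_k}$.
\end{proof}

\begin{df}
Let $\tau$ be a name for an element of $2^\omega$. A condition $q$ \emph{reads} $\tau$ if there are a countable $S\subseteq J_q$ and a continuous $f\colon2^S\to2^\omega$ such that $q\Vdash\tau=f(\dot x\res S)$.
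\end{df}

\begin{lem}\label{proper}
$\bbP$ is proper, and each name $\tau$ for an element of $2^\omega$ is read by a dense set of conditions.
\end{lem}

\begin{proof}
Let $M$, $q$, $D$ and $u$ be as in Lemma \ref{fusion}. A generic filter $G$ containing $q$ contains $q[x_G\res u]$, and so meets $D\cap M$. Thus $q$ is $(M,\bbP)$-generic. If $\tau\in M$, we may take $D$ to be the set of conditions deciding $\tau(n)$, and then $q$ forces $\tau(n)$ to be a fixed function of $\dot x\res u$. Doing this for each $n$ shows that $q$ reads $\tau$.
\end{proof}

We can now verify hypothesis (a) of Proposition \ref{reduce}.

\begin{lem}\label{coding}
If $G\subseteq\bbP$ is generic, then in $\bV[G]$ every $Z\subseteq2^\omega$ of size at most $\aleph_1$ is $\bSigma^1_2$.
\end{lem}

\begin{proof}
A condition $p$ is given by countably many equations, so there is a continuous $e_p\colon2^I\to2^\omega$ with $p=\{x:e_p(x)=\bar0\}$. We claim that $p\in G$ if and only if $e_p(x_G)=\bar0$. The forward direction follows from Remark \ref{generic}. For the converse, consider any condition $q$. If $q\subseteq p$, then Lemma \ref{extend}, applied to $q$ and the frame $J_q\cap J_p$, gives a common extension of $q$ and $p$. If not, then some coordinate of $e_p$ is constantly $1$ on some $q[\sigma]$. The claim follows by genericity.

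We may assume that $Z$ is the set of values of a ground model sequence of names $\langle\tau_\xi:\xi<\omega_1\rangle$. In $\bV$, choose for each $\xi$ a maximal antichain of conditions reading $\tau_\xi$. By Lemma \ref{cc} we can list all these conditions, paired with their reading functions, as $\langle(p_\eta,f_\eta):\eta<\omega_1\rangle$. Regarding each $f_\eta$ as a function on $2^I$, we have
\[Z=\{f_\eta(x_G):\eta<\omega_1,\ e_{p_\eta}(x_G)=\bar0\}.\]
There is a $\beta$ such that, for all $\eta<\omega_1$ and $n<\omega$, the terms $t_{\beta,\omega\cdot\eta+2n}$ and $t_{\beta,\omega\cdot\eta+2n+1}$ are the $n$th coordinates of $e_{p_\eta}$ and $f_\eta$ respectively. Let $y=\{n:x_G(\beta,n)=1\}$. By Remark \ref{generic}, each $y\cap d_\alpha$ is in $\bV$, and $z\in Z$ if and only if
\[\exists\eta<\omega_1\ \forall n<\omega\ \bigl[F(y\cap d_{\omega\cdot\eta+2n})=0\ \wedge\ F(y\cap d_{\omega\cdot\eta+2n+1})=z(n)\bigr].\]
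As $\omega_1$ is preserved, the ground model functions $F$ and $\alpha\mapsto d_\alpha$ are $\Sigma_1$ in $a$ over $H(\aleph_1)^{\bV[G]}$: assert that their $\Sigma_1$ definitions hold in some countable $\bL_\gamma[a]$. The $\Sigma_1$ relations over $H(\aleph_1)$ are closed under quantification over $\omega$. So $Z$ is $\Sigma_1$ over $H(\aleph_1)^{\bV[G]}$ in $a$ and $y$, and hence is $\bSigma^1_2$.
\end{proof}

\section{Entering positive sets}\label{possec}

It is well known that a positive Borel set contains a Silver cube, that is, a set obtained by leaving infinitely many coordinates free and fixing the rest. The usual arguments show that any sufficiently thin set of coordinates can be left free.

\begin{lem}\label{cube}
Let $S$ be countably infinite and let $E\subseteq2^S$ be a positive Borel set. There is a weight $w$ on $S$ such that, for each $W\subseteq S$ with $w(W)<1$, there is a $c\in2^S$ for which $E$ contains every $z\in 2^S$ agreeing with $c$ outside $W$.
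\end{lem}

\begin{proof}
In each case we partition $S$ into finite sets $L_1,L_2,\ldots$ and give the points of $L_k$ weight $1/k$.

Suppose that $E$ is nonmeager. Fix a finite $L_1$, an assignment $c_1\in2^{L_1}$ and dense open sets $O_2\supseteq O_3\supseteq\cdots$ such that every $z\in\bigcap_kO_k$ extending $c_1$ is in $E$. For $k\geq2$, choose a finite $L_k$ disjoint from the earlier pieces and a $c_k\in2^{L_k}$ such that every $z$ extending $c_k$ is in $O_k$. This is done by treating in turn the finitely many assignments on the earlier pieces. By enlarging the pieces as we go, we make them cover $S$. Let $c=\bigcup_kc_k$. If $w(W)<1$, then $W$ misses $L_1$ and infinitely many other pieces, so $c$ is as required.

Suppose that $\mu(E)>0$, where $\mu$ is the coin-tossing measure. We may assume that $E$ is closed. Let $\varphi_i\colon2^S\to2^S$ flip coordinate $i$, and let $\varepsilon_i=\mu(E\bigtriangleup\varphi_i[E])$. Since $E$ can be approximated in measure by clopen sets, only finitely many $\varepsilon_i$ exceed any given positive number. Choose the partition so that $\varepsilon_i<4^{-k}\mu(E)$ whenever $i\notin L_1\cup\dots\cup L_k$.

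If $w(W)<1$, then $W$ has fewer than $k$ points in $L_1\cup\dots\cup L_k$, for each $k\geq 1$. Listing $W$ as $i_1,i_2,\ldots$ in the order of the pieces, we therefore have $\varepsilon_{i_k}<4^{-k}\mu(E)$. Let $E_0=E$ and $E_k=E_{k-1}\cap\varphi_{i_k}[E_{k-1}]$. The flips commute and preserve $\mu$, and $E_{k-1}$ is the intersection of $2^{k-1}$ images of $E$ under compositions of flips. Hence
\[\mu(E_{k-1}\setminus E_k)\leq2^{k-1}\varepsilon_{i_k}<2^{-k-1}\mu(E).\]
So there is a $c\in\bigcap_kE_k$. Every change of $c$ at finitely many points of $W$ lies in $E$. Since $E$ is closed, so does every change of $c$ on $W$.
\end{proof}

\begin{lem}\label{enter}
If $p\in\bbP$, $S\subseteq J_p$ is countably infinite and $E\subseteq2^S$ is a positive Borel set, then some $q\leq p$ forces that $\dot x\res S\in E$.
\end{lem}

\begin{proof}
Let $w$ be given by Lemma \ref{cube}. By Remark \ref{rapid}, for each $\beta$ the frame $J_p$ contains sets of the form $\{\beta\}\times(b_\alpha\setminus n)$ of arbitrarily small weight. Shrinking $J_p$ to such a set in each of the countably many rows which meet $S$, we get a frame $J\subseteq J_p$ with $w(J)<1/2$. Since $J$ settles only countably many blocks, there is a $W\subseteq I$ with $w(W)<1/2$ which has infinite intersection with each of them.

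By the choice of $w$, there is a $c\in 2^I$ such that $E$ contains every $z\in2^S$ agreeing with $c$ on $S\setminus(J\cup W)$. This inclusion between Borel sets persists in the extension. The condition $q$ given by Lemma \ref{extend} forces that $\dot x$ agrees with $c$ on $S\setminus(J\cup W)$.
\end{proof}

\section{Measure and category}\label{mc}

The following is the explicit form of Theorem \ref{intro}.

\begin{thrm}\label{main}
Assume that $\bV=\bL[a]$, where $a\subseteq\omega$. The partial order $\bbP$ of Definition \ref{podef} is proper and $\aleph_2$-c.c., and it forces that all universally measurable and all universally categorical subsets of Polish spaces are $\bDelta^1_2$.
\end{thrm}

By Lemmas \ref{cc}, \ref{proper} and \ref{coding}, only hypothesis (b) of Proposition \ref{reduce} is left. To prove it we parametrize the positive $G_\delta$ sets. Let $O\subseteq2^\omega\times2^\omega$ be the standard universal $G_\delta$ set, in which $c$ codes a sequence of open sets with intersection $O_c$. Positivity of $O_c$ is an arithmetical property of $c$. For measure, it says that the measures of the finite intersections are bounded away from $0$; for category, that the open sets are all dense in some one basic open set. Define a Borel set $U\subseteq2^\omega\times2^\omega$ by letting $U_c=O_c$ if $O_c$ is positive, and $U_c=2^\omega$ otherwise. In $\bV$ and in each forcing extension, the sections $U_c$ are exactly the positive $G_\delta$ sets.

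\begin{lem}\label{represent}
$\bbP$ forces that every $\cI$-regular set is a union of at most $\aleph_1$ analytic sets.
\end{lem}

\begin{proof}
Let $\dot A$ be a name which is forced to be $\cI$-regular. Fix a model $N$ of size $\aleph_1$, closed under $\omega$-sequences, with $\dot A\in N$, and let $\beta=N\cap\omega_2$. We show that each element of $2^\omega$ in the extension lies in an analytic set which is homogeneous for $\dot A$ and has a name in $N$. This suffices, as $\dot A$ is then the union of those of these sets which it contains.

Let $\tau$ be any name for an element of $2^\omega$, and let $p$ be a condition. By Lemma \ref{proper} we may assume that $p$ reads $\tau$, from a set of coordinates which we split into $S_0\subseteq J_p\cap I_\beta$ and $S_1\subseteq J_p\setminus I_\beta$. Enlarging $S_1$ if necessary, fix a bijection $\pi\colon\omega\to S_1$. There is then a continuous $f\colon2^{S_0}\times2^\omega\to2^\omega$ such that
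\[p\Vdash\tau=f(\dot x\res S_0,\ \dot x\circ\pi).\]
Both $S_0$ and $f$ are coded by countable subsets of $N$, so they belong to $N$. Hence $N$ contains a name $\dot g$ for the continuous function $y\mapsto f(\dot x\res S_0,y)$. By the regularity of $\dot A$ and elementarity, $N$ also contains a name $\dot c$ for an element of $2^\omega$ such that $\dot g[U_{\dot c}]$ is forced to be homogeneous for $\dot A$. This analytic set has a name in $N$, and it remains to find an extension of $p$ forcing $\tau$ into it.

By (\ref{trace}), $p\res\beta\in N$. Applying Lemma \ref{proper} in $N$, we get $r\leq p\res\beta$, a countable $S_2\subseteq J_r$ and a continuous $h\colon2^{S_2}\to2^\omega$, all in $N$, such that $r\Vdash\dot c=h(\dot x\res S_2)$. Then $r=r\res\beta$ and $S_2\subseteq I_\beta$. So $S_1$ and $S_2$ are disjoint, and by Lemma \ref{amalgam}, $r\cap p$ is a condition whose frame contains both. Consider the Borel set
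\[E=\{z\in2^{S_2\cup S_1}:z\circ\pi\in U_{h(z\res S_2)}\}.\]
Its section over each point of $2^{S_2}$ is positive, so $E$ is positive. By Lemma \ref{enter}, some $q\leq r\cap p$ forces that $\dot x\res(S_2\cup S_1)\in E$. Then $q$ forces that $\dot x\circ\pi\in U_{\dot c}$, and therefore that $\tau=\dot g(\dot x\circ\pi)\in\dot g[U_{\dot c}]$.
\end{proof}

This completes the proof of Theorem \ref{main}, and with it the proof of Theorem \ref{intro}.

\end{document}
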